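\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{emb}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathsf{N}}

\begin{document}
\title[Ancient solutions of finite entropy]{Ancient Solutions of Finite Entropy to Anisotropic Curve Shortening Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We classify the ancient solutions of finite entropy to anisotropic curve shortening flow, for every smooth anisotropic factor $g:S^1\to\rr_+$. We assume neither convexity, embeddedness, confinement to a slab, nor symmetry of $g$. Such a solution is either a closed, locally convex curve emanating from a self-shrinker, or a chain of translators determined by finitely many parameters, all of which occur. As a consequence, the compact embedded ancient solutions of finite entropy are all convex if and only if $g$ is $\pi$-periodic.

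\section{Introduction}

Let $M^1$ be $\rr$ or $S^1$, and let $g$ be a smooth, positive, $2\pi$-periodic function. A smooth family of immersions $X(\cdot,t):M^1\to\rr^2$, with images $\Gamma_t$, solves Anisotropic Curve Shortening Flow (ACSF) if
\[X_t=-g(\theta)\kappa\N .\]
Here $\T=(\cos\theta,\sin\theta)$ is the unit tangent, $\N=(\sin\theta,-\cos\theta)$, and $\kappa=\theta_s$. We require $X$ to be proper on compact time intervals. The solution is \emph{ancient} if it is defined on an interval $(-\infty,\omega)$, and we identify ancient solutions that agree for all sufficiently negative times. It has \emph{finite entropy} if, for some $t_0$,
\[\Lambda=\sup_{t\le t_0}\ \sup_{P\in\rr^2,\,R>0}\ R^{-1}\,\mathrm{length}\,(\Gamma_t\cap B_R(P))<\infty .\]
This is equivalent to a bound on the total curvature $\int|\kappa|\,ds$ (Proposition \ref{tc}). Hence it holds for all convex solutions, and for all smooth blow-up limits of closed solutions.

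ACSF models the motion of crystal interfaces \cite{AG}, and for $g\equiv1$ it is Curve Shortening Flow (CSF). The convex ancient solutions to CSF were classified by Daskalopoulos--Hamilton--Sesum \cite{DHS} and Bourni--Langford--Tinaglia \cite{BLT}. Angenent--You \cite{AY} constructed nonconvex examples, now called trombones, by gluing grim reapers. Choi--Seo--Su--Zhao \cite{CSSZ1,CSSZ2} recently classified the embedded ancient solutions to CSF of finite entropy, using Huisken's monotonicity formula and a spectral analysis near a multiple line. For general $g$, Bourni--Richards \cite{BR} constructed a compact ancient solution in each slab, and showed that it and two translators are the only strictly convex ancient solutions that sweep out that slab.

In this paper we remove the convexity and slab hypotheses of \cite{BR}, and the isotropy and embeddedness hypotheses of \cite{CSSZ2}. Immersed curves are the natural class here, since ACSF need not preserve embeddedness unless $g$ is $\pi$-periodic \cite[Chapter 6]{CZ}. A \emph{self-shrinker} is a curve with $g\kappa=\frac12\langle X,\N\rangle$. A \emph{trombone} is an ancient solution which, as $t\to-\infty$, is asymptotic to a finite chain of translators joined along parallel lines. Its \emph{data} are these lines and one shift for each translator (see Section \ref{sec:tr}). Trombones lie in slabs, and they include the static lines, the translators, and the compact solutions of \cite{BR}.

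\begin{thmA}
Let $g:S^1\to\rr_+$ be smooth. Every ancient solution to ACSF of finite entropy satisfies exactly one of the following.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma_t$ is closed, has no inflection points, and $(-t)^{-1/2}\Gamma_t$ converges smoothly to a closed self-shrinker as $t\to-\infty$.
\item It is a trombone.
\end{enumerate}
Conversely, any data are realized by exactly one trombone, and it has finite entropy.
\end{thmA}

We do not attempt to list the self-shrinkers in (i) or the solutions emanating from them. Even embedded self-shrinkers need not be unique \cite{Ya}, and there can be arbitrarily many \cite{NS}. The entropy hypothesis cannot be dropped, as the rotating spirals of CSF show \cite{Ha}. Among embedded solutions, the symmetry of $g$ turns out to be decisive.

\begin{thmB}
If $g$ is $\pi$-periodic, the embedded ancient solutions of finite entropy are the static lines, the translators, the graphical trombones, the compact solutions of \cite{BR}, and the convex homothetically shrinking solution. If $g$ is not $\pi$-periodic, there is a compact, embedded, nonconvex ancient solution of finite entropy that lies in a slab.
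\end{thmB}

The proof uses no monotonicity formula of Huisken's type. We first show that there are only finitely many inflection points. Barriers for the support functions of the arcs between them then show that, outside of case (i), the blow-downs are parallel lines. An iteration in the spirit of Wang's slab theorem \cite{Wa} shows that these lines persist far beyond the parabolic scale. Finally, the equation of a translator is a linear relation between two solutions of the same linear parabolic equation, so the maximum principle identifies the translators. The definition of trombones, and the idea of controlling them by the area between two curves, come from \cite{AY}.

\section{Preliminaries}

We translate time so that the solution is smooth and has finite entropy for $t\le0$, and we consider $t<0$. We write $X=(x,y)$, $r=\sqrt{-t}$, $\underline g=\min g$ and $\bar g=\max g$. Constants $c,C>0$ may depend on $g$ and on the solution. The symbol $o(1)$ refers to $t\to-\infty$, and $O(|t|^{-\infty})$ means $O(|t|^{-k})$ for every $k$. On a closed curve we lift $\theta$ to the universal cover. Put
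\[G(\theta)=\int_0^\theta g,\qquad \Theta=G(\theta),\qquad v=g\kappa=\Theta_s,\qquad \Box=\partial_t-g\partial_s^2 .\]
The standard evolution equations (see \cite{BR}) read
\begin{equation}\label{evol}
\theta_t=v_s,\qquad \partial_t\,ds=-\kappa v\,ds,\qquad \partial_t(\kappa\,ds)=v_{ss}\,ds,\qquad \partial_t(v\,ds)=(gv_s)_s\,ds .
\end{equation}
In particular $\Box x=\Box y=\Box\Theta=0$. Since $\Box\,\phi(X,t)=\phi_t-gD^2\phi(\T,\T)$, the following are supersolutions of $\Box$:
\begin{equation}\label{super}
|X|^2+2\bar gt,\qquad \psi_k=\big(|X|^2-4(k+1)\bar gt\big)^{-k},\qquad |t|^{-k}\cosh\frac xr\quad(k\ge\bar g).
\end{equation}
A graph $y=u(x,t)$ satisfies $u_t=\Theta_x=g\cos^2\theta\;u_{xx}$. If $|u_x|\le\epsilon\le1$ on a backward parabolic cylinder of radius $R$, the usual interior estimates give $|\partial_x^{k+1}u|\le C_k\epsilon R^{-k}$ on the cylinder of radius $R/2$.

Rotations and reflections take solutions to solutions for a different factor $g$. The map $X(z,t)\mapsto-X(-z,t)$ preserves $g$ and reverses the sign of $\kappa$. We use these symmetries freely.

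\begin{lemma}\label{PL}
Suppose that $\Box f\le0$ and $f\le C(1+|X|)$ on a continuously moving, possibly unbounded, piece of $\Gamma_t$ for $t\le t_0<0$. Suppose that $f\le0$ at its endpoints, and that $\limsup_{t\to-\infty}\sup fe^{-|X|/r}\le0$. Then $f\le0$.
\end{lemma}

\begin{proof}
If $f\le\epsilon e^{|X|/R}$ at time $-R^2$, then at later times $f$ lies below the supersolution
\[2\epsilon\, e^{4\bar g(t+R^2)/R^2}\big(\cosh(2x/R)+\cosh(2y/R)\big).\]
Let $R\to\infty$ and then $\epsilon\to0$.
\end{proof}

For CSF the next result is due to Su--Zhao \cite{SZ}.

\begin{proposition}\label{tc}
An ancient solution has finite entropy if and only if $\int_{\Gamma_t}|\kappa|\,ds\le K$ for some $K$ and all $t\ll0$.
\end{proposition}

\begin{proof}
A curve of total curvature at most $K$ is a union of at most $K+1$ uniformly Lipschitz graphs. This gives one direction.

Conversely, for any cutoff function $\chi(X)$ we have
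\[\frac d{dt}\int\chi^2ds\le-c\int\chi^2\kappa^2ds+C\int|D\chi|^2ds .\]
Integrating over $[t-R^2,t]$ gives $\iint_{B_{2R}}\kappa^2\le C\Lambda R$, and hence $\iint_{B_{2R}}|\kappa|\le C\Lambda R^2$. So $\int_{B_{2R}}|\kappa|\,ds\le C\Lambda$ at some time in that interval. Now let $\chi$ equal $1$ on $B_R$ and be supported in $B_{2R}$. By \eqref{evol} and Kato's inequality,
\[\frac d{dt}\int\chi|\kappa|\,ds\le\int\big(|\kappa|\chi_t+|v|\chi_{ss}\big)ds\le C\int_{B_{2R}}\Big(\frac{\kappa^2}R+\frac{|\kappa|}{R^2}\Big)ds .\]
Thus $\int_{\Gamma_t\cap B_R}|\kappa|\,ds\le C\Lambda$, and we let $R\to\infty$.
\end{proof}

\begin{lemma}\label{ends}
If $M^1=\rr$, then along each end $\theta$ tends to a limit independent of $t$, and $\kappa$ and its derivatives tend to $0$. The convergence is locally uniform in $t$.
\end{lemma}

\begin{proof}
Let $\Theta_+$ be the limit of $\Theta(z,t_1)$ as $z\to\infty$, and choose $z_0$ with $|\Theta(z,t_1)-\Theta_+|\le\epsilon$ for $z\ge z_0$. On $[z_0,\infty)\times[t_1,t_2]$ the function $\Theta$ is bounded, by Proposition \ref{tc}. The maximum principle therefore gives $|\Theta-\Theta_+|\le\epsilon+C_\epsilon\psi_1$ there. So far out the end is a graph of arbitrarily small slope, and the interior estimates apply.
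\end{proof}

\begin{proposition}\label{arcs}
Suppose that the solution is not a static line. For $t\ll0$, $\kappa$ has a fixed finite number of zeros, all simple, which cut $\Gamma_t$ into \emph{arcs}. The tangent angles of an arc form an open interval $I(t)$ which grows as $t$ decreases. The \emph{range} $I=\bigcup_tI(t)$ is $\rr$ if $\Gamma_t$ is closed and has no inflection points. Otherwise it is a bounded interval $(\alpha,\beta)$ with $\beta-\alpha\ge\pi$.
\end{proposition}

\begin{proof}
The function $v$ solves a linear parabolic equation. By the Sturmian theorem \cite{An}, its zeros at each time are isolated, the number of sign changes does not increase, and a multiple zero is preceded by additional sign changes.

Suppose that $v(\cdot,t_0)$ has a zero. By the maximum principle, distinct nodal intervals of $v(\cdot,t_0)$ lie in distinct components of $\{v\neq0,\ t\le t_0\}$. Let $\Omega$ be one of these components, and put $f=|v|1_\Omega$, $m=\int f\,ds$ and $e=\int f^2ds$. By \eqref{evol} and Lemma \ref{ends}, $m$ is nonincreasing and
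\[e'=-2\int gf_s^2\,ds+\int g^{-1}f^4\,ds .\]
Since $f$ vanishes somewhere, $\|f\|_\infty^3\le\frac94m\|f_s\|_2^2$. Also $\int f^4\le m\|f\|_\infty^3$ and $e\le m\|f\|_\infty$. Hence there is $\epsilon_0(g)>0$ such that $m\le\epsilon_0$ implies $e'\le-ce^3$. If this held for all $t\le t_0$, then $e(t_0)\le C(t_0-t)^{-1/2}$ for all $t<t_0$, which is absurd. So $m>\epsilon_0$ for $t\ll0$, and $v(\cdot,t_0)$ has at most $\bar gK/\epsilon_0$ nodal intervals. The first assertion follows.

Along an inflection point $\frac d{dt}\theta=v_s$, so local maxima of $\theta$ decrease and local minima increase. With Lemma \ref{ends}, this shows that the intervals $I(t)$ are nested. If the arc is not a closed curve, their length is at most $K$. Suppose that $\kappa>0$ on the arc. As a function of $(\theta,t)$, $v$ satisfies
\begin{equation}\label{veq}
v_t=g^{-1}v^2(v_{\theta\theta}+v),
\end{equation}
and it tends to $0$ at the ends of $I(t)$. If $\beta-\alpha<\pi$, choose $\lambda>1$ so that $\phi=\cos\big(\lambda(\theta-\frac{\alpha+\beta}2)\big)$ is positive on $[\alpha,\beta]$. For a large fixed $B$, the function $B\phi/\sqrt{t-t_1}$ is a supersolution of \eqref{veq}, and so it bounds $v$. Letting $t_1\to-\infty$ gives $v\equiv0$, a contradiction.
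\end{proof}

On an arc with $\kappa>0$, the support function $h(\theta,t)=\langle X,\N\rangle$ satisfies
\begin{equation}\label{heq}
h_\theta=\langle X,\T\rangle,\qquad h_{\theta\theta}+h=\frac1\kappa,\qquad h_t=-v=-\frac g{h_{\theta\theta}+h}.
\end{equation}
By convexity, $h(\theta)\ge\langle X(\theta'),\N(\theta)\rangle$ whenever $|\theta-\theta'|\le\pi$. Since $h$ decreases in time, for each compact $J\subset I$ there is a time $t_J$ such that $J\subset I(t)$ for $t\le t_J$ and
\begin{equation}\label{low}
h\ge-C_J\quad\text{on }J\times(-\infty,t_J].
\end{equation}

\section{Trombones}\label{sec:tr}

Consider a curve on which $\theta$ runs monotonically between two consecutive multiples of $\pi$, and on which
\begin{equation}\label{transl}
y=a+\mu\Theta
\end{equation}
for constants $a$ and $\mu\ne0$. Then $\sin\theta=\mu v$, so the curve translates under ACSF with velocity $-\mu^{-1}e_1$. These are the translators of \cite{BR}, and they approach their asymptotes exponentially fast. Given oppositely oriented horizontal lines at heights $a\neq a'$, there is thus a translator that runs in from infinity along the first line and returns along the second. It is unique up to a horizontal shift. Its speed is $w_+/|a'-a|$ if $a'>a$ and $w_-/|a'-a|$ if $a'<a$, where
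\[w_+=\int_0^\pi g,\qquad w_-=\int_\pi^{2\pi}g .\]

The \emph{data} of a trombone consist of the following:
\begin{itemize}
\item a direction, which we take to be horizontal;
\item alternately oriented lines $\{y=a_0\},\dots,\{y=a_n\}$ with $a_i\ne a_{i-1}$;
\item for $1\le i\le n$, a choice of the horizontal shift of the translator from the $(i-1)$-st line to the $i$-th.
\end{itemize}
For \emph{closed} data, $n\ge2$ is even and the indices are taken modulo $n$.

For $t\ll0$ the tips of these translators lie alternately far to the right and far to the left. We cut each translator near the $y$-axis and keep the part containing its tip. We join consecutive parts by a fixed cutoff function in $\{|x|\le1\}$. If the data are not closed, we attach the two remaining half-lines in the same way. The resulting curves $\bar\Gamma_t$ have uniformly bounded geometry. Their normal velocity is $\bar V=-g\bar\kappa+\mathcal R$, where $\mathcal R$ is supported in $\{|x|\le1\}$ and is $O(e^{ct})$ with all derivatives.

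A \emph{trombone} with these data is an ancient solution which, for $t\ll0$, is the normal graph over $\bar\Gamma_t$ of a function $u$ with
\[\|u\|_{C^1}+\|u\|_{L^1}\to0\quad\text{as }t\to-\infty .\]
By Lemma \ref{PL}, it lies in the slab $\{\min a_i\le y\le\max a_i\}$. For data that are not closed, $n=0$ gives a static line and $n=1$ a translator.

\begin{proposition}\label{exist}
For any data there is exactly one trombone, and it has finite entropy.
\end{proposition}

\begin{proof}
Parametrize $\bar\Gamma_t$ so that it moves normally, and let $s$ be its arclength. The graph $X=\bar X+u\bar\N$ has tangent angle $\theta=\bar\theta-\arctan\frac{u_s}{1+\bar\kappa u}$. It solves ACSF, up to reparametrization, if and only if
\[(1+\bar\kappa u)(\bar V+u_t)+uu_s\bar V_s=-G(\theta)_s .\]
Let $q=u+\frac12\bar\kappa u^2$. Since $\partial_t\,ds=\bar\kappa\bar V\,ds$ and $\partial_t(\bar\kappa\,ds)=-\bar V_{ss}\,ds$, the equation becomes
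\begin{equation}\label{cons}
\partial_t(q\,ds)=\Big[\big(G(\bar\theta)-G(\theta)-\tfrac12u^2\bar V_s\big)_s-\mathcal R\Big]ds .
\end{equation}
For $\|u\|_{C^1}\le\epsilon_0$ this is uniformly parabolic, and the flux vanishes when $u\equiv0$. So $q$ satisfies a linear equation $\partial_t(q\,ds)=[(Aq_s+Bq)_s-\mathcal R]\,ds$ with $A\ge c$. The difference $q_1-q_2$ of two solutions satisfies an equation of the same form without $\mathcal R$. Kato's inequality gives
\begin{equation}\label{L1}
\frac d{dt}\|q\|_{L^1}\le\|\mathcal R\|_{L^1}\le Ce^{ct},\qquad \frac d{dt}\|q_1-q_2\|_{L^1}\le0 .
\end{equation}
The second inequality proves uniqueness.

For existence, solve \eqref{cons} with $u=0$ at time $-j$. As long as $\|u\|_{C^1}\le\epsilon_0$, parabolic estimates bound all derivatives of $u$ independently of $j$, and \eqref{L1} gives $\|u\|_{L^1}\le Ce^{ct}$. By interpolation, $\|u\|_{C^1}\le Ce^{ct/3}$. The solution therefore continues up to a time independent of $j$, and a subsequence converges to a trombone as $j\to\infty$. Its length ratios are bounded because those of $\bar\Gamma_t$ are.
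\end{proof}

\section{Blow-downs}

From now on $\{\Gamma_t\}$ is an ancient solution of finite entropy which is not a static line. We study the curves $\tilde\Gamma_t=\Gamma_t/r$ and the support functions $\tilde h=h/r$. By \eqref{super}, $\min(|X|^2+2\bar gt)$ is nondecreasing, so all the $\tilde\Gamma_t$, $t\le-1$, meet a fixed ball. Given times $t_j\to-\infty$, we write $r_j=\sqrt{-t_j}$ and $\tilde h_j=\tilde h(\cdot,t_j)$.

\begin{proposition}\label{curv}
For every $\rho>0$ there is $C_\rho$ such that $|\kappa|\le C_\rho/r$ on $\Gamma_t\cap B_{\rho r}$ for all $t\le-1$.
\end{proposition}

\begin{proof}
Suppose that this fails at times $t_j\to-\infty$. By the usual point selection, rescalings about points in $B_{(\rho+1)r_j}\times[2t_j,t_j]$, at scales $o(r_j)$, converge to a nonflat ancient solution of bounded curvature. Its total curvature is at most $K$. By Proposition \ref{arcs}, for any $\epsilon>0$ this limit contains at some time a compact piece with $\kappa\ne0$ that turns through $\pi-\epsilon$.

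So, at times $t_j'\in[3t_j,t_j]$, the curve contains such a piece, of diameter $o(r_j)$ and lying in $B_{(\rho+2)r_j}$. After passing to a subsequence, these pieces lie on the same arc, say with $\kappa>0$, and their angles cover a fixed interval
\[J=[\theta_*-\tfrac\pi2+\epsilon,\ \theta_*+\tfrac\pi2-\epsilon]\subset I .\]
Take a point $P_j$ slightly beyond the intersection of the two extreme tangent lines. Then $|P_j|\le(\rho+3)r_j$ and $h(\cdot,t_j')<\langle P_j,\N\rangle$ on $J$. Let $\lambda=\pi/(\pi-2\epsilon)$ and $B^2=\underline g/(\lambda^2-1)$, and define
\[\bar h=\langle P_j,\N(\theta)\rangle-B\sqrt{t-t_j'}\,\cos\big(\lambda(\theta-\theta_*)\big).\]
We have $-\bar h_t(\bar h_{\theta\theta}+\bar h)\le\underline g/2$, so $\bar h$ is a strict supersolution of \eqref{heq}. At the ends of $J$, $\bar h$ is constant in time and $h$ decreases. Hence $h<\bar h$ up to time $t_J$, and
\[h(\theta_*,t_J)\le(\rho+3)r_j-B\sqrt{t_J-t_j'} .\]
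If $\epsilon$ was chosen so small that $B>\rho+4$, the right side tends to $-\infty$. This is absurd.
\end{proof}

By the interior estimates, pointed subsequential limits of $\tilde\Gamma_{t_j}$ at bounded distance from the origin exist and are smooth. Near each of its points, such a limit is the final time slice of a smooth limit flow, so the strong maximum principle applies to it.

Let $\beta$ be a finite endpoint of the range of an arc, say the upper one. It is the limiting angle at an inflection point, or the angle at an end of $\Gamma_t$. Let $S_t$ be the component of $\{\theta\ge\beta-1\}$ containing that point or end. For $t\ll0$, Proposition \ref{arcs} shows that $S_t$ moves continuously and that $\theta\le\beta$ on it. In particular it is a Lipschitz graph over the direction $\T(\beta)$. Lower endpoints are treated in the same way.

\begin{lemma}\label{anchor}
As $t\to-\infty$, $S_t/r$ converges locally smoothly to the line through the origin with tangent angle $\beta$.
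\end{lemma}

\begin{proof}
Let $\epsilon>0$ be small, and fix a point of some $S_{t_0}$ at which $G(\beta)-\Theta\le\epsilon$. For $t_1\ll t_0$ consider the supersolution
\[f=G(\beta)-\Theta+\epsilon|t_1|^{-1}\big(|X|^2+2\bar gt\big),\qquad t_1\le t\le t_0 .\]
We have $f\le2\epsilon$ at the fixed point. At the endpoints of $S_t$ we have $f\ge c-2\bar g\epsilon>2\epsilon$. Hence $f\le2\epsilon$ at some point of $S_{t_1}$. At this point $G(\beta)-\Theta\le C\epsilon$ and $|X|^2\le C|t_1|$, with $C$ independent of $\epsilon$.

Thus every subsequential limit of $S_t/r$ contains a point at which $\theta$ attains its upper bound $\beta$. By the strong maximum principle the limit is a line with angle $\beta$. It follows that $S_t$ crosses $\{\langle X,\T(\beta)\rangle=0\}$ at exactly one point, and that this point has velocity $o(1/r)$. Its distance from the origin is therefore $o(r)$.
\end{proof}

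We call these lines \emph{anchors}. Between the crossing point just found and the corresponding inflection point or end, $\theta$ is monotone, so there $\theta\to\beta$ uniformly.

\begin{lemma}\label{inner}
Consider an arc with $\kappa>0$ and an interval $J=[\gamma_1,\gamma_2]\subset I$ of length at least $\pi$. Let $E$ be a compact convex set with support function $h_E$. Suppose that $h_E(\gamma_1)<0$, $h_E(\gamma_2)<0$, and $h_E<\tilde h_j$ on $J$ for all large $j$. Then $E$ has area at most $2\pi\bar g$.
\end{lemma}

\begin{proof}
Suppose not. Shrinking $E$ slightly, we may assume that it is smooth and uniformly convex. Evolve $r_jE$ from time $t_j$ with inward speed $\bar g\kappa$. By the Gage--Hamilton theorem \cite{GH}, it survives until time $0$. Its support function is a subsolution of \eqref{heq}, and it is at most $-cr_j$ at $\gamma_1$ and $\gamma_2$. By \eqref{low}, it therefore stays below $h$ on $J$ up to time $t_J$. Since widths are nonnegative, its value at $\gamma_1+\pi$ is at least $cr_j$. Thus $h(\gamma_1+\pi,t_J)\ge cr_j$ for all large $j$, which is absurd.
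\end{proof}

\begin{proposition}\label{lines}
Let $t_j\to-\infty$, and suppose that $\sup_{\tilde\Gamma_{t_j}}|X|\to\infty$. (This is automatic unless $\Gamma_t$ is closed and has no inflection points.) Then a subsequence of $\tilde\Gamma_{t_j}$ converges locally smoothly to a finite list of lines through the origin. Consecutive lines have tangent angles differing by $\pm\pi$.
\end{proposition}

\begin{proof}
Each pointed limit is complete and noncompact, and has finite total curvature. By the length bound, a subsequence therefore converges to a finite ordered list of such curves. Consecutive ones are joined by pieces that leave every compact set. The list contains the anchors, and it begins and ends with an anchor if $M^1=\rr$.

Fix an arc, say with $\kappa>0$, and consider the limit curves from its first anchor to its second (all limit curves, if $I=\rr$). Since $S_t$ is a Lipschitz graph, it contributes only one limit curve. So on a limit curve which is not an anchor, $\theta$ takes values in $I$. There $\kappa\ge0$, and $\langle X,\N\rangle\ge0$ by \eqref{low}.

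Let $\mathcal C$ and $\mathcal C'$ be consecutive. Let $\gamma$ be the limit of $\theta$ at the final end of $\mathcal C$, and $\gamma'$ its limit at the initial end of $\mathcal C'$. On the joining piece, $\theta$ lies in $[\gamma-o(1),\gamma'+o(1)]$. If $\gamma'<\gamma+\pi$, some linear function would increase at a definite rate along this piece, which could then not return to a bounded region. So $\gamma'\ge\gamma+\pi$.

We claim that
\begin{equation}\label{infty}
\tilde h_j\to\infty\quad\text{locally uniformly on }(\gamma,\gamma').
\end{equation}
Indeed, $\tilde h_j^2+(\partial_\theta\tilde h_j)^2=|X|^2/r_j^2\to\infty$ locally uniformly there. If $\tilde h_j$ were bounded along a sequence of angles in a compact subinterval, it would fall to $-1$ within a distance $o(1)$. This contradicts \eqref{low}.

Suppose that $\gamma'>\gamma+\pi$. Choose $[\gamma_1,\gamma_2]\subset(\gamma,\gamma')$ of length in $(\pi,2\pi)$, and let $E$ be a large disc in the open cone where $\langle\cdot,\N(\gamma_1)\rangle$ and $\langle\cdot,\N(\gamma_2)\rangle$ are negative. Then \eqref{infty} contradicts Lemma \ref{inner}. Hence $\gamma'=\gamma+\pi$.

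It remains to show that a limit curve $\mathcal C$ which is not an anchor is a line through the origin. Suppose that it is not. Then it is a line with $\langle X,\N\rangle>0$, or else $\kappa>0$ on it by the strong maximum principle. Since $\partial_s\langle X,\N\rangle=\kappa\langle X,\T\rangle$, in either case $\langle X,\N\rangle\ge c_0>0$ far out on its final end. Rotate so that $\gamma=0$. This end is then a convex graph $y=u(x)$ whose slope increases to $0$. From $\langle X,\N\rangle=x\sin\theta-y\cos\theta$ we get $u\le-c_0$.

Fix $\gamma_1\in I\cap(-\frac\pi2,0)$, and let $E=[L_1,L_2]\times[-c_0/2,-c_0/4]$. We choose the remaining parameters in order.
\begin{itemize}
\item Take $L_1$ so large that $h_E(\gamma_1)<0$ and $E$ lies above the graph.
\item Take $L_2$ so that the area of $E$ exceeds $2\pi\bar g$.
\item Take $\gamma_2\in(\gamma_1+\pi,\pi)$ so close to $\pi$ that $h_E(\gamma_2)<0$.
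\end{itemize}
Since $u(x)/x\to0$, the set $E$ lies in the interior of the convex hull of the origin and a compact part of the graph. By convexity of the arc and \eqref{low}, it follows that $h_E<\tilde h_j$ on $[\gamma_1,\frac\pi2]$ for large $j$. The same holds on $[\frac\pi2,\gamma_2]$ by \eqref{infty}. This contradicts Lemma \ref{inner}.
\end{proof}

The remaining case is handled with the entropy of Gage and Hamilton \cite{GH}, in its anisotropic form \cite{Ga,GL}.

\begin{proposition}\label{typeI}
If $\liminf_{t\to-\infty}\sup_{\tilde\Gamma_t}|X|<\infty$, then $\Gamma_t$ is closed, has no inflection points, and $\tilde\Gamma_t$ converges smoothly to a closed self-shrinker.
\end{proposition}

\begin{proof}
By Lemma \ref{anchor}, $\Gamma_t$ is closed and has no inflection points, so we may assume that $\kappa>0$. Integrating over the whole curve, put
\[W=\int g\,d\theta,\qquad \mathcal E=\int g\log(rv)\,d\theta,\qquad Y=\int g\frac{v_t}v\,d\theta=\int(v^2-v_\theta^2)\,d\theta .\]
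By \eqref{veq}, $Y'=2\int g(v_t/v)^2d\theta\ge2Y^2/W$. Since $Y$ stays finite for $t<0$, it follows that $Y\le W/(2|t|)$. Hence $\mathcal E'=Y-W/(2|t|)\le0$. If $\mathcal E$ is constant, then equality holds throughout, and $rv$ is independent of $t$. By Proposition \ref{curv}, $\mathcal E$ is bounded above along a sequence $t\to-\infty$. So it has a finite limit as $t\to-\infty$.

Suppose that $\sup_{\tilde\Gamma_t}|X|$ is unbounded. By continuity there are times $t_j\to-\infty$ at which it tends to infinity but is at most $r_j$. At these times the length of $\Gamma_t$ is at most $Cr^2$. Choose $C_0$ with $h+C_0>0$, and let $\hat h=(h+C_0)/r$. Since $\frac d{dt}\int h\,ds=-2W$, we have $\int(h+C_0)\,ds\le Cr^2$. Jensen's inequality gives
\[\int g\log\hat h\,d\theta\le\mathcal E+W\log\Big(\frac1{Wr^2}\int(h+C_0)\,ds\Big)\le C .\]
On the other hand, by Proposition \ref{lines} and \eqref{infty}, $\hat h\to\infty$ away from finitely many angles. Near each of these, let $\theta_i$ be the angle of the point nearest the origin. Wherever $\hat h$ is small, we have $|\hat h_\theta|\ge\frac12$ or, by Proposition \ref{curv}, $\hat h_{\theta\theta}\ge c$. Hence $\hat h\ge c(\theta-\theta_i)^2$ near $\theta_i$. Fatou's lemma then gives $\int g\log\hat h\to\infty$, a contradiction.

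So the curves $\tilde\Gamma_t$ are bounded, and the flows $r_j^{-1}\Gamma_{r_j^2t}$ subconverge smoothly to closed solutions. These have $\kappa>0$ by the strong maximum principle, and they have constant $\mathcal E$ and $|h|\le Cr$. Thus $v=\phi(\theta)/r$ and $h=2r\phi$, so they are homothetically shrinking.

In particular, $\tilde h$ and $\tilde h_{\theta\theta}+\tilde h$ stay between positive constants for $t\ll0$. With $\tau=-\log(-t)$, equation \eqref{heq} reads
\[\tilde h_\tau=-\frac{\tilde h}{2(\tilde h_{\theta\theta}+\tilde h)}\nabla_{L^2}\mathcal F,\qquad\mathcal F=\int\Big(\tfrac12\tilde h_\theta^2-\tfrac12\tilde h^2+2g\log\tilde h\Big)d\theta .\]
The integrand is analytic in $(\tilde h,\tilde h_\theta)$. So the {\L}ojasiewicz--Simon inequality $|\mathcal F-\mathcal F(\tilde h_0)|^{1-\vartheta}\le C\|\nabla\mathcal F\|_{L^2}$, with some $\vartheta\in(0,\frac12)$, holds near any limit $\tilde h_0$ \cite[Theorem 3]{Si}. As usual this gives $\int_{-\infty}\|\tilde h_\tau\|_{L^2}\,d\tau<\infty$, and hence the limit is unique.
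\end{proof}

\section{Uniqueness}

We now assume that $\sup_{\tilde\Gamma_t}|X|\to\infty$, and show that the solution is a trombone. Proposition \ref{lines} applies to every sequence of times. So for $t\ll0$ the curve $\Gamma_t\cap B_r$ consists of a fixed number of almost straight \emph{sheets}. Let $z_i(t)$ be the point of the $i$-th sheet nearest the origin, and let $h_i$ and $\theta_i$ be the values of $\langle X,\N\rangle$ and $\theta$ there. Differentiating the condition $\langle X,\T\rangle=0$ shows that $z_i$ moves along the curve with speed $h_i\theta_i'$, and that
\begin{equation}\label{near}
h_i'=-v(z_i),\qquad \theta_i'=\frac{v_s}{1-\kappa h_i}(z_i).
\end{equation}
The \emph{finger} $F_i$ is the part of $\Gamma_t$ between $z_{i-1}$ and $z_i$, and $L_i$ is its length. There is at least one finger, by Proposition \ref{arcs}. Put
\[d=\max_i|h_i|,\qquad \ell=\min_iL_i .\]
Then $d=o(r)$ and $r=o(\ell)$.

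\begin{lemma}\label{dl}
For $t\ll0$ we have $d\,\ell\ge c|t|$. Moreover, $\theta=\theta_{i-1}+o(1)$ on an initial piece of $F_i$ and $\theta=\theta_i+o(1)$ on a final piece, each of length $(\frac12+o(1))L_i$.
\end{lemma}

\begin{proof}
Consider the fingers between the two anchors of an arc with $\kappa>0$ (all fingers, if $I=\rr$). If the $i$-th sheet is an anchor, let $\vartheta_i$ be the corresponding endpoint of $I$. Otherwise let $\vartheta_i=\theta_i$. Then $\vartheta_{i-1}\le\theta\le\vartheta_i$ on $F_i$. By Proposition \ref{lines}, the numbers $\epsilon_i=\vartheta_i-\vartheta_{i-1}-\pi$ tend to zero. Their sum is a constant, and so it is zero.

Let $e=\T\big(\frac12(\vartheta_{i-1}+\vartheta_i)\big)$. On $F_i$ we have $\langle\T,e\rangle\ge-\sin(\epsilon_i/2)$, while $\big|\int_{F_i}\langle\T,e\rangle\,ds\big|\le2d$. If $\epsilon_i<0$, this gives $|\epsilon_i|\le Cd/\ell$. As the sum is zero, the same bound holds for all $i$. Therefore
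\begin{equation}\label{thin}
\int_{F_i}|\langle\T,e\rangle|\,ds\le2d+|\epsilon_i|L_i\le C\frac d\ell L_i=o(L_i).
\end{equation}
The angle is monotone on $F_i$, except possibly on an initial and a final piece where it varies by $o(1)$. The endpoints of $F_i$ are at most $2d=o(L_i)$ apart. Together with \eqref{thin}, these facts give the second assertion.

The signed area $A_i=\frac12\int_{F_i}\langle X,\N\rangle\,ds$ satisfies
\[A_i'=-\int_{F_i}v\,ds+\tfrac12\big(h_i^2\theta_i'-h_{i-1}^2\theta_{i-1}'\big)\le-\pi\underline g+o(1),\]
so $A_i\ge c|t|$. On the shortest finger, $|X|\le C\ell$, and by \eqref{thin} both $|\langle X,e\rangle|$ and its total variation are at most $Cd$. So this finger has $|A_i|\le Cd\,\ell$.
\end{proof}

\begin{lemma}\label{long}
We have $\ell\ge c|t|^{9/10}$, and each $\theta_i$ converges as $t\to-\infty$.
\end{lemma}

\begin{proof}
Fix $t\ll0$, write $\ell=\ell(t)$, and let $t'\in[t-\ell^2,t]$. On a finger which turns through $+\pi$, Lemma \ref{dl} gives
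\begin{equation}\label{hfin}
h(\theta,t)=\tfrac12L_i\big(\sin(\theta-\theta_{i-1})+o(1)\big),
\end{equation}
uniformly for $\theta-\theta_{i-1}$ in compact subsets of $(0,\pi)$.

We claim that $\theta_i(t')=\theta_i(t)+o(1)$. If there is an anchor, this is clear, since then all the $\theta_i$ converge. Otherwise $I=\rr$. For fixed small $\epsilon>0$, \eqref{hfin} and the monotonicity of $h$ give $h(\theta_i(t)\pm\epsilon,t')\ge c_\epsilon\ell$. But $h(\theta_i(t'),t')\le d(t')=o(\ell)$. By continuity in $t'$, the angle $\theta_i(t')$ cannot reach $\theta_i(t)\pm\epsilon$. This proves the claim.

Now \eqref{hfin} at both times and the monotonicity of $h$ give $L_i(t')\ge(1-o(1))L_i(t)$. By Lemma \ref{dl} and the remark after Lemma \ref{anchor}, throughout $[t-\ell^2,t]$ the $i$-th sheet therefore extends to a graph of slope $o(1)$ over the segment $[-\ell/4,\ell/4]\,\T(\theta_i(t))$. The interior estimates give
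\[|v(z_i)|\le o(1)\ell^{-1},\qquad |v_s(z_i)|\le C\ell^{-2}.\]
By \eqref{near} and Lemma \ref{dl}, $|d'|\le o(1)\,d/|t|$ almost everywhere. Hence $d\le C|t|^{1/10}$, and so $\ell\ge c|t|^{9/10}$. Finally, $|\theta_i'|\le C|t|^{-9/5}$ is integrable.
\end{proof}

\begin{proposition}\label{asymp}
The solution is a trombone.
\end{proposition}

\begin{proof}
Rotate so that the limits of the $\theta_i$ lie in $\pi\mathbb Z$, and let $\Theta_i$ be the corresponding values of $G$. By Lemmas \ref{dl} and \ref{long}, the $i$-th sheet extends to a graph $y=u_i(x,t)$ over $|x|\le|t|^{2/3}$, on which $\Theta\to\Theta_i$ uniformly.

\emph{The sheets.} The supersolution $|t|^{-k}\cosh(x/r)$ tends to infinity on $|x|=|t|^{2/3}$. So it bounds $|\Theta-\Theta_i|$ on this graph for $t\le t_k$. Hence $\Theta-\Theta_i=O(|t|^{-\infty})$ for $|x|\le r\log|t|$. Since $\partial_tu_i=\Theta_x$, the integral $\int_0^1u_i\,dx$ converges to a number $a_i$, and
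\begin{equation}\label{core}
|u_i-a_i|+|\Theta-\Theta_i|=O(|t|^{-\infty})\qquad\text{for }|x|\le r\log|t| .
\end{equation}

\emph{The ends.} We now cut $\Gamma_t$ at the $y$-axis instead of at the points $z_i$. On an end, \eqref{core} allows us to apply Lemma \ref{PL} to $\pm(y-a_i)-C_k\psi_k$ and to $\pm(\Theta-\Theta_i)-C_k\psi_k$. Indeed, these functions grow at most linearly, and $(1+|X|)e^{-|X|/r}\to0$ uniformly on $\{|X|\ge r\log|t|\}$. We get
\begin{equation}\label{enddecay}
|y-a_i|+|\Theta-\Theta_i|\le C_k(|X|^2+|t|)^{-k}.
\end{equation}

\emph{The fingers.} After reflections, we may assume that $F_i$ lies in $\{x\ge0\}$, with $\Theta_{i-1}=0$ and $\Theta_i=G(\pi)=w_+$. It has a unique \emph{tip} where $\theta=\pi/2$, at $x=\xi(t)\ge|t|^{2/3}$, and it consists of two graphs over $[0,\xi]$. Let
\[\mu=\frac{a_i-a_{i-1}}{w_+},\qquad f=y-a_{i-1}-\mu\Theta .\]
Then $\Box f=0$, and by \eqref{core} we have $f=O(|t|^{-\infty})$ on both sheets for $x\le r\log|t|$. As before, Lemma \ref{PL} gives
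\begin{equation}\label{fdecay}
|f|\le C_k(|X|^2+|t|)^{-k}\quad\text{on all of }F_i .
\end{equation}
The signed area $A=-\int_{F_i}(y-a_{i-1})\,dx$ between $F_i$ and the $y$-axis satisfies $A'=-\int_{F_i}v\,ds=-w_++O(|t|^{-\infty})$. Thus
\begin{equation}\label{area}
A=-w_+t+\mathrm{const}+O(|t|^{-\infty}).
\end{equation}
If $\mu=0$, then \eqref{fdecay} would give $A\to0$. So $\mu\neq0$. Since $y$ increases along $F_i$ while $\theta$ goes from $\pi/4$ to $3\pi/4$, \eqref{fdecay} then forces $\mu>0$.

Let $\Psi(y)=G^{-1}\big((y-a_{i-1})/\mu\big)$ and $\eta=|t|^{-k}$, and measure arclength from the tip. By \eqref{fdecay},
\[\theta=\Psi(y)+O(\eta),\qquad y_s=\sin\Psi(y)+O(\eta).\]
The translator \eqref{transl} between the heights $a_{i-1}$ and $a_i$ satisfies these equations with no error. Parametrize it as $(\bar x(s),\bar y(s))$, with its tip at $s=0$ and $\bar x(0)=0$. The function $\sin\Psi$ is positive between its simple zeros $a_{i-1}$ and $a_i$. These zeros attract as $s$ decreases and as $s$ increases, respectively, so the errors do not accumulate:
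\[|y-\bar y|+|\theta-\bar\theta|\le C\eta,\qquad |x-\xi-\bar x|\le C\eta|s| .\]
In particular $F_i$ has width at least $\mu w_+/2$ outside a bounded neighborhood of its tip. So $\xi\le C|t|$ by \eqref{area}. As $k$ is arbitrary, $F_i$ is $O(|t|^{-\infty})$-close in $C^1$ to the translator with tip at $x=\xi$. Hence
\[A=\mu w_+\xi+\mathrm{const}+O(|t|^{-\infty}).\]
Comparing with \eqref{area}, we find a number $b_i$ such that $\xi=b_i-t/\mu+O(|t|^{-\infty})$.

The heights $a_i$ and the shifts $b_i$ form the data of a trombone. The fingers have total length $O(|t|)$, and the ends satisfy \eqref{enddecay}. So $\Gamma_t$ is a normal graph over the corresponding $\bar\Gamma_t$ with $\|u\|_{C^1}+\|u\|_{L^1}=O(|t|^{-\infty})$.
\end{proof}

\begin{theorem}\label{main}
Let $g:S^1\to\rr_+$ be smooth. Every ancient solution to ACSF of finite entropy satisfies exactly one of the following.
\begin{enumerate}[label=(\roman*)]
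\item $\Gamma_t$ is closed, has no inflection points, and $(-t)^{-1/2}\Gamma_t$ converges smoothly to a closed self-shrinker as $t\to-\infty$.
\item It is a trombone.
\end{enumerate}
Conversely, any data are realized by exactly one trombone, and it has finite entropy.
\end{theorem}

\begin{proof}
A static line is a trombone. For any other solution, either Proposition \ref{typeI} or Proposition \ref{asymp} applies. The two cases are exclusive, since the blow-down of a trombone is a multiple line. The converse is Proposition \ref{exist}.
\end{proof}

\section{Embedded Solutions}

We call an ancient solution \emph{embedded} if $\Gamma_t$ is embedded for all $t\ll0$. A trombone is \emph{graphical} if its data are not closed and its heights are monotone. If, say, the heights increase, the maximum principle gives $0<\theta<\pi$. The trombone is then a graph over an interval of the $y$-axis, and so it is embedded.

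A closed trombone with $n=2$ is determined by its slab and its orientation, up to translations in space and time, because these translations account for both shifts. By Theorem \ref{main}, the counterclockwise ones are therefore the compact solutions of \cite{BR}.

\begin{theorem}\label{emb}
If $g$ is $\pi$-periodic, the embedded ancient solutions of finite entropy are the static lines, the translators, the graphical trombones, the compact solutions of \cite{BR}, and the convex homothetically shrinking solution. If $g$ is not $\pi$-periodic, there is a compact, embedded, nonconvex ancient solution of finite entropy that lies in a slab.
\end{theorem}

\begin{proof}
Let $g$ be $\pi$-periodic, so that orientations play no role. An embedded solution of type (i) is convex. It therefore shrinks to a point, say at time $0$, and its rescalings about that point subconverge smoothly to an embedded self-shrinker \cite{And,CZ}. For $\pi$-periodic $g$ there is only one embedded self-shrinker \cite{Ga,GL}. So the monotone quantity $\mathcal E$ in the proof of Proposition \ref{typeI} has the same limit at $t=-\infty$ and at $t=0$. It is therefore constant, and the solution shrinks homothetically.

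Now consider an embedded trombone, and order its sheets by their heights on the $y$-axis. Suppose that some sheet lies strictly between the two sheets of a finger $F$. It must then continue as a finger $F'$ enclosed by $F$. So $F'$ is no wider than $F$, and it is no faster. Since $w_+=w_-$, the two fingers have the same width, and hence the same pair of asymptotic heights.

Suppose that sheet $i-1$ lies strictly between sheets $i$ and $i+1$. Then $F_{i-1}$ is enclosed by $F_{i+1}$. Since $a_{i-1}\ne a_i$, we get $a_{i-1}=a_{i+1}$ and $a_{i-2}=a_i$. Hence sheet $i-2$ lies strictly between sheets $i-1$ and $i$. Repeating the argument gives an infinite strictly nested sequence of pairs of sheets, which is impossible. In the same way, sheet $i+1$ cannot lie strictly between sheets $i-1$ and $i$. So either the heights are monotone, or the data are closed and $n=2$.

Finally, suppose that $g$ is not $\pi$-periodic. Then $\int_\phi^{\phi+\pi}g$ is not constant in $\phi$, so after a rotation $w_-<w_+$. Choose $\epsilon\in(0,\frac12)$ with $w_-/(1-2\epsilon)<w_+$. Take closed data with $n=4$, with the first line oriented to the right, and with
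\[(a_0,a_1,a_2,a_3)=(0,\ 1,\ 1-\epsilon,\ \epsilon).\]
The two fingers on the left lie in disjoint strips. On the right, the outer finger rises from $0$ to $1$ and has speed $w_+$. The inner finger descends from $1-\epsilon$ to $\epsilon$ and has the smaller speed $w_-/(1-2\epsilon)$. For $t\ll0$ the inner finger thus lies well inside the outer one, and $\bar\Gamma_t$ is embedded with a tubular neighborhood of fixed size. So the trombone given by Proposition \ref{exist} is embedded. It lies in $\{0\le y\le1\}$, and it is not convex because the two fingers on the right turn in opposite directions.
\end{proof}

\end{document}
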